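\documentclass[a4paper,10pt]{amsart}
\usepackage{amssymb,amsthm,enumerate}

\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\newtheorem{ex}[Def]{Example}
\newtheorem{rem}[Def]{Remark}
\theoremstyle{plain}
\newtheorem{prop}[Def]{Proposition}
\newtheorem{thm}[Def]{Theorem}
\newtheorem{lem}[Def]{Lemma}
\newtheorem{cor}[Def]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\Hp}{\mathbb H}
\newcommand{\dd}{\mathrm d}
\newcommand{\rr}{\mathbf r}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cof}{cof}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator*{\einf}{ess\,inf}
\DeclareMathOperator*{\esup}{ess\,sup}

\title{The van der Pauw mean}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Van der Pauw's formulas compute the sheet resistance and the Hall resistance of
a uniform conducting film from four point contacts on its edge. We show that,
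for an arbitrary inhomogeneous and anisotropic film, the zero-field sheet
resistance and the Hall resistance so computed lie between the extreme local
values. For the sheet resistance we also determine the cases of equality.
\end{abstract}
\maketitle

\section{Introduction}

Let $D$ be the unit disc and $J$ the counterclockwise rotation by a right angle.
A \emph{film} is a bounded measurable field $\rr$ of real $2\times2$ matrices on
$D$ whose symmetric part $\rr_s$ is uniformly positive definite. It relates a
current $j$ to its potential $V$ by Ohm's law $\nabla V=-\rr j$. Writing
$\rr=\rr_s+\eta J$, we call $\rho=\sqrt{\det\rr_s}$ the \emph{local sheet
resistance} and $\eta$ the \emph{local Hall resistance}. The film is
\emph{symmetric} if $\eta=0$, as is the case without a magnetic field. Both
functions are invariant under conformal maps, so $D$ may be replaced by any
Jordan domain.

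Let $a,b,c,d$ be distinct points of $\partial D$. If a unit current enters at
$a$ and leaves at $b$, we denote its potential by $V_{ab}$ and put
$R_{ab,cd}=V_{ab}(d)-V_{ab}(c)$. For points in counterclockwise order, van der
Pauw \cite{vdP} proved that a constant isotropic film is recovered by solving
\begin{equation}\label{eq:vdp}
 e^{-\pi R_{ab,cd}/\rho_*}+e^{-\pi R_{bc,da}/\rho_*}=1,
 \qquad
 \eta_*=\tfrac12\,(R_{bd,ac}-R_{ac,bd}),
\end{equation}
that is, $\rho_*=\rho$ and $\eta_*=\eta$. See \cite{Price} for constant
anisotropic films. As neither the shape of the sample nor the position of the
contacts enters, \eqref{eq:vdp} is a standard laboratory method. It is applied
to films that are not constant, and one would like to know that $\rho_*$ is then
at least a mean of the local values. This is not a consequence of Rayleigh's
monotonicity law, since raising the resistance of one part of a film can lower
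$R_{ab,cd}$.

The question of what is measured on an inhomogeneous film was taken up by Koon
and Knickerbocker \cite{KK92,KK93}. They computed weighting functions, which
describe the response of a uniform film to a small perturbation. The weights for
a single resistance change sign, but the negative part disappears when two
resistances are combined as in \eqref{eq:vdp}, see \cite{KWPH}. This answers the
question to first order. The closest result beyond perturbation theory that we
know of concerns a uniform film with one hole. There an inequality in place of
\eqref{eq:vdp} was conjectured in \cite{SCL} and proved in \cite{MCN} by means
of Fay's trisecant identity. For the effective tensor of a planar composite,
bounds on the determinant are familiar from the duality of Keller and Dykhne
\cite{Keller,Dykhne}. That duality exchanges insulating and conducting
boundaries, so it does not preserve the experiment considered here.

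We answer the question for all films, with no assumption on regularity, contrast
or anisotropy. For a symmetric film and any position of the contacts we prove
\[
 \einf\rho\;\le\;\rho_*\;\le\;\esup\rho ,
\]
and both inequalities are strict unless $\rho$ is constant
(Theorem~\ref{thm:main}). The lower bound is refined by a weighted average of
$\rho$ with an explicit positive kernel (Theorem~\ref{thm:weight}). We also show
that $\einf\eta\le\eta_*\le\esup\eta$ for every film (Theorem~\ref{thm:hall}).
On the other hand, the result on $\rho_*$ fails if $\eta$ is allowed to vary
(Example~\ref{ex:field}).

The proof uses three of the contacts to map the film onto a triangle. The
potentials then form the gradient of a concave function whose Hessian
determinant is $\rho^2$, and the two resistances in the first equation of
\eqref{eq:vdp} form a supergradient of this function at a corner.

\section{Films and their stream functions}

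\subsection{Four-point resistances}
We begin with the standard facts which give a meaning to \eqref{eq:vdp} for
measurable films. A current without interior sources is of the form
$j=J\nabla u$. With $A=J^t\rr J$, Ohm's law becomes
\begin{equation}\label{eq:ohm}
 \dv(A\nabla u)=0,\qquad \nabla V=-JA\nabla u .
\end{equation}
The matrices $A$ and $\rr$ have the same $\rho$ and $\eta$, and from now on we
specify a film by $A$. For any function $u'$ we have
\begin{equation}\label{eq:wedge}
 \dd V\wedge\dd u'=(A\nabla u\cdot\nabla u')\,\dd x_1\wedge\dd x_2 .
\end{equation}
Let $(a,b)$ be the open counterclockwise arc from $a$ to $b$. The stream
function $u_{ab}$ of a unit current from $a$ to $b$ equals $1$ on $(a,b)$ and
$0$ on $(b,a)$. The potential $V_{ab}$ is determined by \eqref{eq:ohm} up to a
constant.

\begin{prop}\label{prop:std}
There is exactly one bounded weak solution $u_{ab}$ which attains these values
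continuously on $\partial D\setminus\{a,b\}$. The function $V_{ab}$ is
continuous on $\overline D\setminus\{a,b\}$. If $A_n\to A$ almost everywhere
with common ellipticity bounds, then the stream functions and the normalized
potentials converge locally uniformly on $\overline D\setminus\{a,b\}$, and
their gradients converge in $L^2_{\mathrm{loc}}(D)$.
\end{prop}

\begin{proof}
Points have capacity zero, so the maximum principle for bounded solutions allows
finitely many exceptional boundary points. This gives uniqueness. On compact
subsets of $\overline D\setminus\{a,b\}$ we have H\"older estimates for $u$ that
depend only on the ellipticity bounds \cite[Ch.~8]{GT}. Existence follows by
smoothing the boundary values near $a$ and $b$. Caccioppoli's inequality turns
these estimates into
$\int_{D\cap B(x,s)}|\nabla u|^2\le Cs^{2\gamma}$ with $\gamma>0$, and Morrey's
lemma then gives H\"older estimates for $V$. Uniform convergence follows from
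compactness and uniqueness. Caccioppoli's inequality for $u_n-u$ gives the
convergence of the gradients.
\end{proof}

We call a film \emph{regular} if it is smooth and equal to a constant matrix
$\rho_0I+\eta_0J$ near $\partial D$. Any film can be written as
$\rho S+\eta J$ with $S$ symmetric of determinant one. Smoothing $\rho$, $S$ and
$\eta$ separately, we obtain regular films $A_n\to A$ as in
Proposition~\ref{prop:std} such that
\begin{equation}\label{eq:approx}
 \einf\rho\le\rho_n\le\esup\rho,\qquad \einf\eta\le\eta_n\le\esup\eta .
\end{equation}
For a regular film, $u_{ab}$ is harmonic near $\partial D$. By reflection it
differs from the classical harmonic measure of $(a,b)$ by a function smooth on
$\overline D$. Hence $u_{ab}$ and $V_{ab}$ are smooth on
$\overline D\setminus\{a,b\}$, and at distance $s$ from $a$ or $b$ we have
\begin{equation}\label{eq:asym}
 |\nabla u_{ab}|=O(1/s),\qquad V_{ab}=O(|\log s|).
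\end{equation}

\begin{lem}\label{lem:stokes}
Let $A$ and $A'$ be regular films and let $a,b,c,d$ be distinct boundary points
in any order. Marking the quantities of $A'$ by a prime, we have
\[
 R'_{cd,ab}-R_{ab,cd}=\int_D(A-A'^{\,t})\nabla u_{ab}\cdot\nabla u'_{cd}\,\dd x .
\]
\end{lem}

\begin{proof}
Apply Stokes' theorem to $V_{ab}\,\dd u'_{cd}-V'_{cd}\,\dd u_{ab}$ on $D$ minus
small discs around the four points. The exterior derivative is computed by
\eqref{eq:wedge}. The form vanishes along $\partial D$. By \eqref{eq:asym} the
four small arcs contribute
$V_{ab}(c)-V_{ab}(d)-V'_{cd}(a)+V'_{cd}(b)$ in the limit.
\end{proof}

For $A'=A^t$ this is the usual reciprocity law $R'_{cd,ab}=R_{ab,cd}$, which
extends to all films by approximation.

\subsection{The sign of the Jacobian}
The next statement is a form of the Rad\'o--Kneser--Choquet theorem. For step
functions and the Laplacian see \cite{SS}. For variable coefficients and
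continuous boundary values see \cite{AN,BMN}. The proof is Kneser's.

\begin{prop}\label{prop:rkc}
Let $A$ be regular. Let $z_1,\dots,z_m\in\partial D$ and the vertices
$q_1,\dots,q_m$ of an open convex polygon $P$ both be in counterclockwise order.
Then $U=\sum_kq_k\,u_{z_kz_{k+1}}$, with indices modulo $m$, is a diffeomorphism
of $D$ onto $P$ with $\det DU>0$.
\end{prop}

\begin{proof}
By the strong maximum principle $U(D)\subset P$. The cluster values of $U$ at
$z_k$ lie on the edge $[q_{k-1},q_k]$. Thus $U\colon D\to P$ is proper and has
degree one, and it suffices to show that $DU$ is everywhere invertible.

Otherwise $u=\xi\cdot U$ has a critical point $x$ for some $\xi\ne0$. Let
$t=u(x)$. The vertices with $\xi\cdot q_k>t$ are consecutive. The corresponding
arcs, together with the points $z_k$ between them, form one open arc, and $u>t$
on a connected neighbourhood of this arc in $D$. By the maximum principle every
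component of $\{u>t\}$ meets that neighbourhood. So $\{u>t\}$ is connected, and
so is $\{u<t\}$.

By \cite{HW}, the leading term of $u-t$ at $x$ is, in suitable linear
coordinates, a nonzero harmonic polynomial of degree at least two. Hence there
are four segments issuing from $x$ on which $u-t$ has alternating signs. Joining
the two positive ones in $\{u>t\}$ gives a Jordan curve through $x$ which
separates the two negative ones. This is a contradiction.
\end{proof}

Now let $A$ be symmetric and fix $a,b,c$ in counterclockwise order. We put
\[
 U=(u_1,u_2)=(u_{ab},u_{bc}),\qquad W=(-V_2,V_1),
\]
where $V_1=V_{ab}$ and $V_2=V_{bc}$ are normalized by $V_1(c)=V_2(a)=0$. Then
\begin{equation}\label{eq:read}
 U(d)=0,\qquad W(d)=(R_{bc,da},R_{ab,cd})\qquad\text{for }d\in(c,a).
\end{equation}
Let $T=\{p\in\R^2:\,p_1>0,\ p_2>0,\ p_1+p_2<1\}$. If $A$ is regular, then
$U\colon D\to T$ is a diffeomorphism by Proposition~\ref{prop:rkc}.

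\begin{prop}\label{prop:pot}
Let $A$ be regular and symmetric. There is a concave function $G$, smooth on
$T$, continuous on $\overline T$ and zero on $\partial T$, such that
\[
 \nabla G\circ U=W,\qquad (\det D^2G)\circ U=\rho^2 .
\]
Every concave $F\in C^2(T)$ satisfies
\begin{equation}\label{eq:super}
 -\dv\bigl(A\nabla(F\circ U)\bigr)\;\ge\;
 2\rho\,\bigl(\sqrt{\det D^2F}\circ U\bigr)\det DU ,
\end{equation}
with equality if $F$ is a positive multiple of $G$.
\end{prop}

\begin{proof}
The form $\theta=W\cdot\dd U=V_1\dd u_2-V_2\dd u_1$ is closed by
\eqref{eq:wedge} and the symmetry of $A$. Let $g$ be a primitive. It is constant
on each of the three boundary arcs. By \eqref{eq:asym} and our normalization,
$|\theta|=O(|\log s|)$ near $a$ and $c$, so $g$ is continuous at these points.
We may therefore assume $g=0$ on $\partial D\setminus\{b\}$.

The function $u_3=1-u_1-u_2=u_{ca}$ and its potential $V_3=-V_1-V_2$ are smooth
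near $b$, and $\theta=V_3\dd u_1-V_1\dd u_3$. As before, $g-V_3(b)u_1$ is
continuous at $b$. Since the boundary values of $u_1$ jump there and those of
$g$ do not, we get $V_3(b)=0$. So $g$ is continuous on $\overline D$ and zero on
$\partial D$. The function $G=g\circ U^{-1}$ thus has the stated boundary values
and gradient.

Let $M=DU$. From \eqref{eq:wedge} we find
\[
 D^2G\circ U=-\frac1{\det M}
 \begin{pmatrix}A\nabla u_2\cdot\nabla u_2&-A\nabla u_1\cdot\nabla u_2\\
 -A\nabla u_1\cdot\nabla u_2&A\nabla u_1\cdot\nabla u_1\end{pmatrix}
 =-\frac{\cof(MAM^t)}{\det M}.
\]
Because $\det M>0$, this matrix is negative definite, and its determinant is
$\rho^2$. Finally, $u_1$ and $u_2$ solve \eqref{eq:ohm}, so the left side of
\eqref{eq:super} equals $\tr(PQ)$ with $P=-D^2F\circ U$ and $Q=MAM^t$. For
positive semidefinite $2\times2$ matrices one has
$\tr(PQ)\ge2\sqrt{\det P\det Q}$, with equality if $P$ is a multiple of
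$\cof Q$.
\end{proof}

For constant $\rho$, the passage from conjugate harmonic functions to a
Monge--Amp\`ere equation is classical, compare \cite{Jor}.

\section{Concave functions on a triangle}

We will compare $G$ with the function $G_0$ that belongs to the film $A=I$. To
compute it, replace $D$ by the upper half-plane $\Hp$ and take
$(a,b,c)=(1,\infty,0)$. The maps $U$ and $W$ become
\[
 U_0(z)=\tfrac1\pi\bigl(\pi-\arg(z-1),\ \arg z\bigr),\qquad
 W_0(z)=-\tfrac1\pi\bigl(\log|z|,\ \log|z-1|\bigr).
\]
So $\pi U_0(z)$ consists of the base angles of the triangle with vertices
$0,1,z$. The law of sines shows that
\[
 G_0(p)=\frac{L(\pi p_1)+L(\pi p_2)-L(\pi p_1+\pi p_2)}{\pi^2},\qquad
 L(\theta)=-\int_0^\theta\log(2\sin\tau)\,\dd\tau .
\]
Up to a factor, this is the entropy of lozenge tilings \cite{CKP}. The equation
$\det D^2G_0=1$ is known in that context \cite{KOS}.

For $p$ in the closed positive quadrant let $|p|=p_1+p_2$ and
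\[
 h(p)=-\frac1\pi\Bigl(p_1\log\frac{p_1}{|p|}+p_2\log\frac{p_2}{|p|}\Bigr).
\]
Let $\Sigma$ be the segment $|p|=1$ in this quadrant and $\Sigma^\circ$ its
relative interior. From $L(\theta)=\theta-\theta\log(2\theta)+O(\theta^3)$ we get
\begin{equation}\label{eq:corner}
 G_0(p)=h(p)+O(|p|^3).
\end{equation}
For $\xi\in\Sigma^\circ$ and $\varepsilon\downarrow0$ we also have
\begin{equation}\label{eq:normal}
 U_0(\xi_1+i\varepsilon)=\frac{\varepsilon}{\pi\xi_1\xi_2}\,\xi+O(\varepsilon^2).
\end{equation}
Van der Pauw's equation enters through the following lemma.

\begin{lem}\label{lem:gibbs}
Let $w_1,w_2>0$. There is a unique $t>0$ for which
$\xi^*=(e^{-\pi w_1/t},e^{-\pi w_2/t})$ lies in $\Sigma$. We have
$w\cdot\xi\ge t\,h(\xi)$ for all $\xi\in\Sigma$, with equality for $\xi=\xi^*$.
\end{lem}

\begin{proof}
The sum $e^{-\pi w_1/t}+e^{-\pi w_2/t}$ increases strictly from $0$ to $2$ with
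$t$. Furthermore
$w\cdot\xi-t\,h(\xi)=\frac t\pi\sum_i\xi_i\log(\xi_i/\xi_i^*)$, which is
nonnegative by Jensen's inequality.
\end{proof}

For $\xi\in\Sigma^\circ$ we define a positive function on $T$ by
\[
 k_\xi(p)=\frac{2\xi_1\xi_2}{h(\xi)}\cdot
 \frac{\cot\pi p_1+\cot\pi p_2}{1+(\xi_1\cot\pi p_1-\xi_2\cot\pi p_2)^2}.
\]

\begin{prop}\label{prop:kernel}
We have $\int_Tk_\xi\,\dd p=1$. If $F\in C^2(T)$ is concave and
$0\le F(p)\le w\cdot p$ on $T$, then
\[
 w\cdot\xi\;\ge\;h(\xi)\int_T\sqrt{\det D^2F}\;k_\xi\,\dd p .
\]
\end{prop}

\begin{proof}
Let $\Gamma(z,\zeta)=\frac1{2\pi}\log\frac{|z-\bar\zeta|}{|z-\zeta|}$ be the
Green function of $\Hp$, and write $z=U_0^{-1}(p)$. By \eqref{eq:super} for the
film $A=I$, the nonnegative function $F\circ U_0$ is superharmonic. It dominates
the Green potential of its Riesz measure, so \eqref{eq:super} gives
\begin{equation}\label{eq:green}
 F(U_0(\zeta))\ge2\int_T\Gamma(z,\zeta)\sqrt{\det D^2F}\,\dd p .
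\end{equation}
Put $\zeta=\xi_1+i\varepsilon$, divide by $\varepsilon$ and let
$\varepsilon\downarrow0$. By \eqref{eq:normal} and Fatou's lemma,
\[
 w\cdot\xi\ge2\xi_1\xi_2\int_T\frac{\im z}{|z-\xi_1|^2}\sqrt{\det D^2F}\,\dd p .
\]
If $z=x+iy$, then $x=y\cot\pi p_2$ and $1-x=y\cot\pi p_1$. Therefore
$2\xi_1\xi_2\,y/|z-\xi_1|^2=h(\xi)k_\xi(p)$, which proves the inequality.

For $F=G_0$ we have equality in \eqref{eq:green}, because equality holds in
\eqref{eq:super} and $G_0\circ U_0$ vanishes on $\R\cup\{\infty\}$. In this case
the limit may be taken under the integral. Indeed,
$\Gamma(z,\zeta)/\varepsilon\le1/(\pi|z-\zeta|)$, and $\det DU_0$ is integrable
on $\Hp$ and bounded near $\xi_1$. With \eqref{eq:corner} we obtain
$h(\xi)=h(\xi)\int_Tk_\xi\,\dd p$.
\end{proof}

\begin{cor}\label{cor:strict}
Let $t>0$ and let $F_n\in C^2(T)\cap C(\overline T)$ be concave functions, zero
on $\partial T$, with $\det D^2F_n\ge t^2$. Assume that $F_n\to F$ uniformly,
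that $F(p)\le w\cdot p$ and that $F\ne tG_0$. Then $w\cdot\xi>t\,h(\xi)$ for
every $\xi\in\Sigma^\circ$.
\end{cor}

\begin{proof}
By \eqref{eq:super} the functions $(F_n-tG_0)\circ U_0$ are superharmonic. They
vanish on the boundary and are thus nonnegative. Their limit is a nonnegative
superharmonic function that is not identically zero. By Hopf's lemma its value
at $\xi_1+i\varepsilon$ is at least $\kappa\varepsilon$, for some $\kappa>0$ and
all small $\varepsilon$. Now apply \eqref{eq:corner} and \eqref{eq:normal}.
\end{proof}

\section{Measurements on inhomogeneous films}

Throughout this section $a,b,c,d$ are in counterclockwise order. We first
consider a symmetric film $A$ and write $\alpha=\einf\rho$ and
$\beta=\esup\rho$. Let $U$ and $W$ be as in Section~2, and let
$w=W(d)=(R_{bc,da},R_{ab,cd})$. The strong maximum principle gives
$U(D)\subset T$. We choose regular symmetric films $A_n\to A$ satisfying
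\eqref{eq:approx}, with associated $U_n$, $W_n$ and $G_n$.

\begin{lem}\label{lem:limit}
After passing to a subsequence, the following hold.
\begin{enumerate}[(i)]
\item For $t\ge\beta$, the function $f_n=(tG_0-G_n)\circ U_n$ is nonnegative and
satisfies $\dv(A_n\nabla f_n)\le0$.
\item The $G_n$ converge uniformly to a concave function $G$ with $G=0$ on
$\partial T$. For every $x\in\overline D\setminus\{a,b,c\}$, the vector $W(x)$
is a supergradient of $G$ at $U(x)$. In particular
\begin{equation}\label{eq:two}
 G(p)\le w\cdot p,\qquad W(x)\cdot U(x)\le G(U(x)).
\end{equation}
\item We have $U(D)=T$ and $\det DU\ge0$ almost everywhere. Every continuous
$\varphi\ge0$ on $T$ satisfies
$\int_D\varphi(U)\det DU\,\dd x=\int_T\varphi\,\dd p$.
\item If $G=tG_0$ for some $t>0$, then $\rho=t$ almost everywhere.
\end{enumerate}
\end{lem}

\begin{proof}
(i) By \eqref{eq:super} we have
$-\dv(A_n\nabla f_n)\ge2\rho_n(t-\rho_n)\det DU_n\ge0$. Since $f_n$ tends to
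zero at $\partial D$, it is nonnegative.

(ii) By (i) we have $0\le G_n\le\beta G_0$, so a subsequence of these concave
functions converges uniformly on $\overline T$. The inequality
$G_n(p)\le G_n(U_n(x))+W_n(x)\cdot(p-U_n(x))$ passes to the limit by
Proposition~\ref{prop:std}. The cases $x=d$ and $p=0$ give \eqref{eq:two}.

(iii) Near each point of $\partial D$, one of $u_{ab},u_{bc},u_{ca}$ has
boundary value zero. By the uniform convergence in Proposition~\ref{prop:std},
the preimages $U_n^{-1}(K)$ of a compact set $K\subset T$ therefore lie in a
fixed compact subset of $D$. Hence surjectivity passes from $U_n$ to $U$. Since
$\det DU_n\to\det DU$ in $L^1_{\mathrm{loc}}$, so do the sign of the Jacobian
and the integral formula for $\varphi$ of compact support. The general case
follows by monotone convergence.

(iv) By (ii) we have $W=t\nabla G_0\circ U$ on $D$. Thus, almost everywhere,
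\begin{equation}\label{eq:chain}
 DW=t\,(D^2G_0\circ U)\,DU .
\end{equation}
Taking determinants gives $\rho^2\det DU=t^2\det DU$. It remains to see that
$DU$ is invertible almost everywhere. By \eqref{eq:wedge}, $V_1+iu_1$ is a
nonconstant quasiregular map. Such a map has positive Jacobian almost everywhere
\cite{AIM}, so $DU\ne0$ almost everywhere. Suppose that $DU$ has rank one at a
point where \eqref{eq:ohm} and \eqref{eq:chain} hold, with row space spanned by
$e$. By \eqref{eq:chain} the row space of $DW$ is also spanned by $e$, whereas
by \eqref{eq:ohm} it is spanned by $JAe$. This contradicts $Ae\cdot e>0$.
\end{proof}

Our first result bounds $\rho_*$ from below by an average of $\rho$.

\begin{thm}\label{thm:weight}
For a symmetric film, $R_{ab,cd}$ and $R_{bc,da}$ are positive, so that
\eqref{eq:vdp} has a unique solution $\rho_*>0$. Let
$\xi^*=(e^{-\pi R_{bc,da}/\rho_*},e^{-\pi R_{ab,cd}/\rho_*})$. Then
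$\dd\mu=k_{\xi^*}(U)\det DU\,\dd x$ is a probability measure on $D$, and
\[
 \rho_*\ge\int_D\rho\,\dd\mu .
\]
\end{thm}

\begin{proof}
Let $\xi\in\Sigma^\circ$. By \eqref{eq:read} and concavity,
$0\le G_n(p)\le W_n(d)\cdot p$. We apply Proposition~\ref{prop:kernel} to $G_n$
and substitute $p=U_n(x)$. Along a subsequence for which $DU_n$ converges almost
everywhere, Fatou's lemma gives
\begin{equation}\label{eq:all}
 w\cdot\xi\ge h(\xi)\int_D\rho\,k_\xi(U)\det DU\,\dd x .
\end{equation}
The measure $k_\xi(U)\det DU\,\dd x$ has mass one by Lemma~\ref{lem:limit}(iii).
In particular $w\cdot\xi\ge\alpha h(\xi)$ on $\Sigma^\circ$. As $h$ vanishes
with infinite slope at both ends of $\Sigma$, this forces $w_1,w_2>0$. Now take
$\xi=\xi^*$ in \eqref{eq:all} and use Lemma~\ref{lem:gibbs}.
\end{proof}

\begin{thm}\label{thm:main}
For every symmetric film and every position of the contacts,
\[
 \einf\rho\le\rho_*\le\esup\rho .
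\]
If one of the two inequalities is an equality, then $\rho$ is constant almost
everywhere.
\end{thm}

\begin{proof}
Let $t>0$ be a number such that $\rho$ is not almost everywhere equal to $t$. By
Lemma~\ref{lem:limit}(iv) we have $G\ne tG_0$. It suffices to show that
$t\le\alpha$ implies $\rho_*>t$ and that $t\ge\beta$ implies $\rho_*<t$.

If $t\le\alpha$, then Corollary~\ref{cor:strict} applies to the $G_n$. With
Lemma~\ref{lem:gibbs} it gives $\rho_*h(\xi^*)=w\cdot\xi^*>t\,h(\xi^*)$.

Now let $t\ge\beta$ and let $f_n$ be as in Lemma~\ref{lem:limit}(i). Since
$U(D)=T$, the limit $(tG_0-G)\circ U$ of the $f_n$ is positive somewhere. So
there are a closed disc $B\subset D$ and $\delta>0$ with $f_n\ge\delta$ on $B$
for large $n$. Let $v_n$ solve $\dv(A_n\nabla v_n)=0$ in $D\setminus B$ with
$v_n=1$ on $\partial B$ and $v_n=0$ on $\partial D$. Then $f_n\ge\delta v_n$ by
the maximum principle.

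We use the boundary Harnack principle \cite{CFMS}. It states that if two
positive solutions vanish continuously on $\partial D$ near $d$, then on a
smaller neighbourhood of $d$ their quotient is comparable to its value at a
fixed interior point $y$. For given neighbourhoods, the constants depend only on
the ellipticity bounds. We apply it to $v_n$ and to $|U_n|$, the sum of the two
components of $U_n$. We have $|U_n(y)|\le1$. The H\"older estimate at
$\partial B$ and Harnack's inequality bound $v_n(y)$ from below independently of
$n$. Hence $f_n\ge\kappa|U_n|$ near $d$, where neither $\kappa>0$ nor the
neighbourhood depends on $n$. Passing to the limit and using \eqref{eq:two}, we
get
\[
 W(x)\cdot U(x)\le G(U(x))\le tG_0(U(x))-\kappa|U(x)|
\]
for $x\in D$ near $d$. Divide by $|U(x)|$ and let $x\to d$ along a sequence for
which $U(x)/|U(x)|$ converges to some $\xi\in\Sigma$. By Lemma~\ref{lem:gibbs}
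and \eqref{eq:corner},
\[
 \rho_*h(\xi)\le w\cdot\xi\le t\,h(\xi)-\kappa .
\]
Since $h(\xi)\ge0$, this implies $\rho_*<t$.
\end{proof}

The case of equality says that one set of contacts detects every defect of one
sign, even if the shape and the anisotropy of the sample are unknown.

\begin{cor}
Let $t>0$ and suppose that a symmetric film satisfies $\rho\ge t$ almost
everywhere or $\rho\le t$ almost everywhere. If $\rho_*=t$ for one position of
the contacts, then $\rho=t$ almost everywhere.
\end{cor}

\begin{rem}
Theorem~\ref{thm:main} remains true if $\eta$ is a nonzero constant. Adding
$\eta J$ to $A$ leaves the stream functions unchanged and adds $\eta u$ to $V$.
This affects neither $R_{ab,cd}$ nor $R_{bc,da}$.
\end{rem}

For the Hall resistance no symmetry is needed, and the sign of the Jacobian is
all that we use.

\begin{thm}\label{thm:hall}
For every film and every position of the contacts,
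\[
 \einf\eta\le\eta_*\le\esup\eta .
\]
\end{thm}

\begin{proof}
By Proposition~\ref{prop:std} and \eqref{eq:approx} we may assume that the film
is regular. Let $\widetilde U=(u_{ac},u_{bd})$. Lemma~\ref{lem:stokes} with
$A'=A$ gives
\[
 \eta_*=\int_D\eta\,J\nabla u_{ac}\cdot\nabla u_{bd}\,\dd x
       =\int_D\eta\,\det D\widetilde U\,\dd x .
\]
On the four boundary arcs $\widetilde U$ takes the values $(1,0)$, $(1,1)$,
$(0,1)$ and $(0,0)$. By Proposition~\ref{prop:rkc} it is an
orientation-preserving diffeomorphism onto the open unit square. So
$\det D\widetilde U$ is positive and has integral one.
\end{proof}

The following examples show that the bounds cannot be improved and indicate the
limits of Theorem~\ref{thm:main}.

\begin{ex}
Let $0<\alpha<\beta$, and let $A=\beta I$ on the concentric disc of radius $s$
and $A=\alpha I$ on the rest of $D$. By Proposition~\ref{prop:std}, $\rho_*$
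depends continuously on $s\in[0,1]$. So for fixed contacts every value strictly
between $\alpha$ and $\beta$ is attained by an isotropic film with two phases.
The same argument applies to $\eta_*$.

For an explicit value, take the half-plane with $a=0$, $b>0$, $c=\infty$ and
$d<0$. Let $A=\alpha I$ in the right quadrant and $A=\beta I$ in the left one.
The method of images shows that in the left quadrant
$V_{ab}=\frac t\pi\log\frac{|z-b|}{|z|}$ and $V_{bc}=-\frac t\pi\log|z-b|$,
where $t=2\alpha\beta/(\alpha+\beta)$. Thus $\rho_*$ is the harmonic mean of
$\alpha$ and $\beta$.
\end{ex}

\begin{ex}
For a square with contacts at its corners, \eqref{eq:vdp} is often simplified to
$\pi R/\log2$, where $R$ is one of the two resistances or their average. These
readings do not obey the bounds. The film
$\operatorname{diag}(\lambda,1/\lambda)$ has $\rho=1$, and a linear change of
coordinates turns it into an isotropic rectangle of aspect ratio $\lambda$. As
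$\lambda\to\infty$, one resistance tends to infinity and the other to zero.
\end{ex}

\begin{ex}\label{ex:field}
Consider the square $(-1,1)^2$ with contacts at the corners, $(a,b)$ being its
right side. Let $A=I+Hx_1x_2J$ with $H>0$. Then $\rho=1$, and \eqref{eq:ohm}
reads $\Delta u+H(x_1\partial_1u-x_2\partial_2u)=0$. The function
\[
 \varphi(x_1)=\int_{-1}^{x_1}e^{-Hs^2/2}\,\dd s\Big/\int_{-1}^1e^{-Hs^2/2}\,\dd s
\]
is a solution, so $0<u_{ab}\le\varphi$ by the maximum principle. Both functions
vanish on the left side. With Hopf's lemma we obtain
\[
 0<R_{ab,cd}=\int_{-1}^1\partial_1u_{ab}(-1,x_2)\,\dd x_2\le2\varphi'(-1),
\]
which tends to zero as $H\to\infty$. A half turn preserves $A$ and a quarter
turn replaces it by $A^t$. Together with reciprocity this shows that
$R_{ab,cd}$, $R_{bc,da}$, $R_{cd,ab}$ and $R_{da,bc}$ are all equal. Hence
$\rho_*\to0$ although $\rho=1$, and averaging over reciprocal measurements does
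not change this.
\end{ex}

\end{document}
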